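\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{112 lines on smooth quartic surfaces (an elementary proof)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Rams and Sch\"utt
that a smooth quartic surface in characteristic $3$ contains at most 112 lines,
and that only the Fermat quartic attains this number.
The bound follows from B\'ezout's theorem and one double count.
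The same argument yields the sharp bound of Page, Ryan and Smith
in every higher degree, together with its equality case.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Over an algebraically closed field every smooth cubic surface has 27 lines,
whereas for quartics the number depends on the surface.
Outside characteristics $2$ and $3$ its maximum is 64 \cite{Segre}, \cite{RS64}.
Rams and Sch\"utt \cite{RS} showed that the maximum in characteristic $3$ is 112,
using elliptic and quasi-elliptic fibrations and a ruled surface attached to a conic.
Degtyarev \cite{Deg} and Veniani \cite{Ven} refined this result
by detailed studies of lattices and fibrations.
Page, Ryan and Smith \cite{PRS} extended it to all degrees,
and Elkies suggested a proof by spherical codes (see Remark \ref{rem:Elkies}).

Each of these proofs relies either on the Euler number formula for genus one fibrations
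or on Igusa's bound for the Picard number \cite{Igusa}, which reads $\rho\leq 22$ for quartics.
Here we show that polynomials and tangent planes suffice.
We start from two estimates which hold in any characteristic:

\begin{Theorem}
\label{thm:skew}
Let $S\subset\PP^3$ be a smooth quartic surface.
\begin{enumerate}[(a)]
\item
At most 10 lines on $S$ meet two given skew lines on $S$.
\item
At most 81 lines on $S$ are skew to a given line on $S$.
\end{enumerate}
\end{Theorem}

Neither number is new.
Part (b) and its proof by B\'ezout's theorem are due to Page, Ryan and Smith \cite[\S 2]{PRS}.
For (a), compare the lattice theoretic treatment of skew lines in \cite[\S 4]{DIS},
and the count in \cite[\S 2]{PRS} for surfaces with the maximal number of lines.
In Section \ref{s:tangent} we derive both parts from a single remark on tangent planes.
Our main observation is that they already imply the sharp bound:

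\begin{Theorem}[Rams--Sch\"utt]
\label{thm}
A smooth quartic surface in $\PP^3$ over a field of characteristic $3$
(or of any other characteristic) contains at most 112 lines.
\end{Theorem}

The deduction is the double count in Section \ref{s:pf}.
It requires no upper bound for the number of lines meeting a given line,
which is the step where \cite{RS} uses fibrations and \cite{PRS} uses the Picard number.
The Fermat quartic in characteristic $3$ has 112 lines (Example \ref{ex:Fermat}).
In Section \ref{s:unique} we recover from the case of equality
the result of \cite{RS} that it is the only such surface.
Finally, Section \ref{s:d} carries the proof over to the main theorem of \cite{PRS}:

\begin{Proposition}[Page--Ryan--Smith]
\label{prop:d}
Over an algebraically closed field,
a smooth surface of degree $d\geq 4$ in $\PP^3$ contains at most $d^2(d^2-3d+3)$ lines.
Equality holds if and only if $d-1$ is a power of the characteristic
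and the surface is projectively equivalent to the Fermat surface.
\end{Proposition}

For the equality case we do not need the theorem of Thas from finite incidence geometry
that is used in \cite{PRS}.

\section{Tangent planes}
\label{s:tangent}

Extending the ground field $k$ can only add lines,
so we take $k$ to be algebraically closed.
We first recall the classical example (cf.~\cite{BC}),
which is needed only for sharpness.

\begin{Example}[Fermat surface]
\label{ex:Fermat}
Let $k$ have characteristic $p>0$, let $q>1$ be a power of $p$, and consider the surface
\[
x_1^qx_3+x_1x_3^q+x_2^qx_4+x_2x_4^q=0.
\]
It is projectively equivalent to the Fermat surface $\sum x_i^{q+1}=0$,
because
\[
x^qz+xz^q=(x+\gamma z)^{q+1}-(x+(\gamma-1)z)^{q+1} \quad\text{ if } \gamma^q+\gamma=1.
\]
It contains $\ell=\{x_3=x_4=0\}$.
It also contains the $q^4$ lines
\[
x_1=ax_3+bx_4,\quad x_2=-b^qx_3+cx_4
\qquad (a^q=-a,\;\; c^q=-c,\;\; b\in\F_{q^2}),
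\]
all skew to $\ell$.
On the plane $x_4=tx_3$ with $t\in\F_{q^2}$,
the equation becomes $x_3(w^q+x_3^{q-1}w)=0$ with $w=x_1+t^qx_2$.
So each of these planes contains $q$ lines of the surface besides $\ell$,
and so does the plane $x_3=0$.
Altogether we have found $1+q^4+q(q^2+1)$ lines.
For $q=3$, this makes $1+81+30=112$.
\end{Example}

Now let $S=\{f=0\}\subset\PP^3$ be any smooth quartic and write $f_i=\partial f/\partial x_i$.
Being smooth, $S$ is irreducible, and each $P\in S$ has a tangent plane
\[
T_P=\Bigl\{\sum f_i(P)\,x_i=0\Bigr\}.
\]
This plane contains every line on $S$ through $P$.
The next lemma expresses the classical fact
that the tangent planes along a line vary with degree $3$.

\begin{Lemma}
\label{lem:3}
Let $\ell, m\subset S$ be skew lines, and choose coordinates with $\ell=\{x_3=x_4=0\}$.
Then the binary cubic forms $f_1|_m$ and $f_2|_m$ have no common zero.
Hence
\[
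m\to\ell,\qquad P\mapsto T_P\cap\ell=[f_2(P),-f_1(P),0,0]
\]
is a morphism of degree $3$.
\end{Lemma}

\begin{proof}
At a common zero $P\in m$, the plane $T_P$ would contain both $m$ and $\ell$.
\end{proof}

The only result that we quote for Theorems \ref{thm:skew} and \ref{thm} is B\'ezout's theorem,
in the following form:
$n$ polynomials of degree at most $e$ have at most $e^n$ isolated common zeros in $\A^n$
(see \cite[Ex.~12.3.1]{Fulton}).

\subsection*{Proof of Theorem \ref{thm:skew}}

(a)
Let $\ell,m\subset S$ be skew,
and let $\varphi\colon m\to\ell$ and $\psi\colon\ell\to m$ be the morphisms of Lemma \ref{lem:3}.
A line on $S$ joining $P\in m$ to $Q\in\ell$ lies in $T_P$ and in $T_Q$,
so $Q=\varphi(P)$ and $P=\psi(Q)$.
Thus the line is determined by $P$, and $P$ is a fixed point of $\psi\circ\varphi$.
In coordinates $[s,t]$ on $m$ we have $\psi\circ\varphi=[G,H]$
with coprime forms $G,H$ of degree $9$.
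The fixed points are the zeros of $tG-sH$,
a form of degree $10$ which is nonzero by coprimality.

(b)
Let $\ell=\{x_3=x_4=0\}\subset S$.
The lines in $\PP^3$ skew to $\ell$ are given by $x_1=u$, $x_2=v$,
where $(u,v)\in\A^4$ is a pair of linear forms in $x_3,x_4$.
Those on $S$ are the zeros of the map
\[
\Phi\colon\A^4\to\A^5,\qquad (u,v)\mapsto f(u,v,x_3,x_4)
\]
to the space of binary quartic forms.
Since $\ell\subset S$, every monomial of $f$ involves $x_3$ or $x_4$.
So the components of $\Phi$ have degree at most $3$.

At the zero corresponding to a line $m$, the differential of $\Phi$ is
\[
(u',v')\mapsto u'\cdot f_1|_m+v'\cdot f_2|_m.
\]
It is injective, because $u',v'$ are linear
and the cubics $f_1|_m$, $f_2|_m$ are coprime by Lemma \ref{lem:3}.
Given finitely many zeros of $\Phi$,
compose $\Phi$ with a general linear map $\A^5\to\A^4$.
The resulting four polynomials have invertible Jacobian matrix at each of the given zeros,
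which are therefore isolated.
By B\'ezout's theorem there are at most $3^4=81$ of them.
\qed

\section{112 lines}
\label{s:pf}

We need one more well-known fact,
the counterpart of Theorem \ref{thm:skew}\,(a) for incident lines.

\begin{Lemma}
\label{lem:2}
If two distinct lines on $S$ intersect, then at most two other lines on $S$ meet both.
\end{Lemma}

\begin{proof}
If the two lines intersect at $P$, they span $T_P$.
A line on $S$ meeting both either passes through $P$ or contains two distinct points of $T_P$.
In either case it lies in $T_P$.
The plane quartic curve $S\cap T_P$ contains at most four lines.
\end{proof}

\subsection*{Proof of Theorem \ref{thm}}

Let $\Sigma$ be a finite set of $N\geq 112$ lines on $S$. We show that $N=112$.
By Theorem \ref{thm:skew}\,(b), each line of $\Sigma$ meets at least $N-82$ other lines of $\Sigma$.

Fix $\ell\in\Sigma$ and divide the other lines of $\Sigma$
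into the set $A$ of those meeting $\ell$ and the set $B$ of those skew to $\ell$.
Let $E$ be the number of incident pairs in $A\times B$.
A line of $A$ meets $\ell$ and, by Lemma \ref{lem:2}, at most two other lines of $A$.
Hence it meets at least $N-85$ lines of $B$.
A line of $B$ meets at most $10$ lines of $A$ by Theorem \ref{thm:skew}\,(a).
Since $\#A\geq N-82$ and $\#B\leq 81$, we obtain
\begin{equation}
\label{eq:count}
(N-82)(N-85)\;\leq\; E\;\leq\; 10\cdot\#B\;\leq\; 810=30\cdot 27.
\end{equation}
This forces $N=112$.
\qed

\begin{Remark}
The count \eqref{eq:count} is an inequality version of the standard relation between the parameters
of a strongly regular graph \cite[\S 10.1]{GR}.
For the lines on the Fermat quartic in characteristic $3$,
these parameters are $(112,30,2,10)$.
\end{Remark}

\begin{Remark}
\label{rem:Elkies}
For comparison, the suggestion of Elkies recorded in \cite[\S 3]{RS} runs as follows.
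By the Hodge index theorem and the bound $\rho\leq 22$,
the lines give unit vectors in $\mathbb R^{21}$ with inner products $1/9$ and $-1/3$.
His inequality for such systems of vectors (stated in \cite[\S 2]{Deg2}) then gives 112.
The proof above uses none of these three results.
\end{Remark}

\section{Uniqueness}
\label{s:unique}

In this section $k$ is algebraically closed of characteristic $3$.
If $S$ contains 112 lines, then equality holds throughout \eqref{eq:count} for every choice of $\ell$.
This gives:

\begin{Fact}
\label{fact}
If $S$ contains 112 lines, then each of them is skew to exactly 81 others,
and any two skew lines on $S$ are joined by exactly 10 lines on $S$.
\end{Fact}

This information determines the surface.

\begin{Proposition}
\label{prop:unique}
Every smooth quartic over $k$ with 112 lines is projectively equivalent to the Fermat quartic.
\end{Proposition}

The proof uses two lemmas. For the first, expand
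\begin{equation}
\label{eq:polar}
f(x+y)=\sum_j F_j(x,y),\qquad x,y\in k^4,
\end{equation}
where $F_j$ has degree $4-j$ in $x$ and degree $j$ in $y$.
In particular,
\[
F_1=\sum_i f_i(x)\,y_i,\qquad
F_2=\frac12\sum_{i,j}\frac{\partial^2f}{\partial x_i\partial x_j}(x)\,y_iy_j.
\]
The form $F_2$ defines the Hessian quadrics which appear in \cite[\S 2]{RS}.

\begin{Lemma}
\label{lem:Hess}
If $S$ contains 112 lines, then $F_2=0$.
\end{Lemma}

\begin{proof}
Let $\ell,m\subset S$ be skew lines.
In the coordinates of Lemma \ref{lem:3},
the restriction of $F_1$ to $m\times\ell\cong\PP^1\times\PP^1$ is $f_1(x)y_1+f_2(x)y_2$.
This is linear in $y$ with coprime coefficients,
so it defines an irreducible curve $\Gamma$ of bidegree $(3,1)$.
A curve of bidegree $(2,2)$ cannot contain $\Gamma$,
and therefore meets it in at most $3\cdot 2+1\cdot 2=8$ points.
However, each line on $S$ joining $P\in m$ to $Q\in\ell$
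gives a common zero $(P,Q)$ of all $F_j$,
and there are 10 such lines by Fact \ref{fact}.
Hence $F_2$ vanishes on $m\times\ell$.

A quadric cuts $S$ in a curve of degree $8$,
so a quadratic form vanishing on more than 8 lines of $S$ is zero.
If $x$ represents a point of a line $m\subset S$,
then $F_2(x,\cdot)$ vanishes on the 81 lines skew to $m$, and so it is zero.
Consequently, for any $y\in k^4$, the quadratic form $F_2(\cdot,y)$ vanishes on all 112 lines.
It is thus zero as well.
\end{proof}

The second lemma is well known (see the references in \cite[\S 1]{PRS}).
We include the argument of Lang \cite{Lang}.

\begin{Lemma}
\label{lem:Lang}
Over an algebraically closed field of characteristic $p>0$, let $q>1$ be a power of $p$.
Then any smooth surface in $\PP^3$ given by a form $f=\sum a_{ij}x_ix_j^q$
is projectively equivalent to the Fermat surface of degree $q+1$.
\end{Lemma}

\begin{proof}
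Write $f={}^tx\,M\,x^{(q)}$, where $M=(a_{ij})$ and the exponent $(q)$ raises all entries to the $q$-th power.
The matrix $M$ is invertible, since a nonzero solution of $Mx^{(q)}=0$ would be a singular point.
The substitution $x\mapsto gx$ replaces $M$ by
\[
\mu_M(g)={}^tg\,M\,g^{(q)}.
\]
The differential of $\mu_M\colon\GL_4\to\GL_4$ at $g$ is the bijection $h\mapsto{}^th\,M\,g^{(q)}$,
so the image of $\mu_M$ is open.
The same holds for $\mu_I$, where $I$ is the identity matrix.
As $\GL_4$ is irreducible, the two images meet.
So $f$ and the Fermat form are equivalent to a common form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
By Lemma \ref{lem:Hess}, all partial derivatives of the cubics $f_i$ vanish.
In characteristic $3$ this means that $f_i=\sum_j a_{ij}x_j^3$ with $a_{ij}\in k$.
Euler's identity gives
\[
f=4f=\sum_i x_if_i=\sum_{i,j}a_{ij}x_ix_j^3,
\]
and Lemma \ref{lem:Lang} applies.
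\end{proof}

\section{Higher degree}
\label{s:d}

Let $k$ be algebraically closed of any characteristic,
and let $S=\{f=0\}\subset\PP^3$ be smooth of degree $d=q+1\geq 4$.
We do not assume that $q$ is a prime power.
In terms of $q$, the bound of Proposition \ref{prop:d} is
\[
N_0=d^2(d^2-3d+3)=q^4+q^3+q+1.
\]

\begin{Lemma}
\label{lem:d}
At most $q^2+1$ lines on $S$ meet two given skew lines on $S$,
at most $q^4$ are skew to a given line on $S$,
and at most $q-1$ others meet two given incident lines on $S$.
\end{Lemma}

\begin{proof}
Lemma \ref{lem:3} holds with the same proof, the forms $f_i|_m$ now having degree $q$.
So in the proof of Theorem \ref{thm:skew}\,(a), the nonzero form $tG-sH$ has degree $q^2+1$.
In the proof of (b), the map $\Phi\colon\A^4\to\A^{d+1}$ has components of degree at most $q$,
and its differential at each zero is injective because $q>1$.
Projecting to $\A^4$ as before gives the bound $q^4$.
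In the proof of Lemma \ref{lem:2}, the curve $S\cap T_P$ contains at most $q+1$ lines.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:d}}

For a set of $N\geq N_0$ lines on $S$, Lemma \ref{lem:d} turns \eqref{eq:count} into
\[
(N-1-q^4)(N-1-q^4-q)\;\leq\;E\;\leq\;(q^2+1)\cdot\#B\;\leq\;(q^2+1)\,q^4=(q^3+q)\,q^3.
\]
Hence $N=N_0$, which proves the bound.
If $q$ is a power of the characteristic, the Fermat surface attains it by Example \ref{ex:Fermat}.

Conversely, assume that $S$ contains $N_0$ lines.
Then equality holds above,
so each line is skew to exactly $q^4$ others
and any two skew lines are joined by exactly $q^2+1$ lines on $S$.
Define $F_j$ by \eqref{eq:polar}, now of bidegree $(q+1-j,j)$, and let $2\leq j\leq q-1$.
We follow the proof of Lemma \ref{lem:Hess}.
The irreducible curve $\Gamma\subset m\times\ell$ has bidegree $(q,1)$.
A curve of bidegree $(q+1-j,j)$ cannot contain it, and so meets it in at most
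\[
qj+(q+1-j)\leq q^2-q+2<q^2+1
\]
points. Thus $F_j$ vanishes on $m\times\ell$ for all skew lines $\ell,m\subset S$.
Both degrees of $F_j$ are at most $q-1$,
and a nonzero form of such a degree vanishes on at most $(q-1)(q+1)<q^4$ lines of $S$.
Applying this first in $y$ and then in $x$, we get $F_j=0$.

We are left with $f(x+y)=F_0+F_1+F_q+F_{q+1}$.
Differentiating with respect to $y_i$ shows that $f_i(x+y)$
has terms only in bidegrees $(q,0)$, $(1,q-1)$ and $(0,q)$.
Since $q\geq 3$, it has none in bidegree $(q-1,1)$,
and by symmetry in $x$ and $y$ it has none in bidegree $(1,q-1)$ either.
Therefore
\[
f_i(x+y)=f_i(x)+f_i(y),
\]
and so $f_i=\sum_j a_{ij}x_j^q$ with $a_{ij}\in k$.
By smoothness some $a_{ij}$ is nonzero, whence $(s+t)^q=s^q+t^q$ in $k[s,t]$.
This identity holds only if $k$ has characteristic $p>0$ and $q$ is a power of $p$.
Then $d=1$ in $k$, Euler's identity gives $f=\sum a_{ij}x_ix_j^q$,
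and Lemma \ref{lem:Lang} finishes the proof.
\qed

\begin{thebibliography}{99}

\bibitem{BC}
R.~C.~Bose, I.~M.~Chakravarti,
\emph{Hermitian varieties in a finite projective space $PG(N,q^2)$},
Canad. J. Math. {\bf 18} (1966), 1161--1182.

\bibitem{Deg}
A.~Degtyarev,
\emph{Lines in supersingular quartics},
J. Math. Soc. Japan {\bf 74} (2022); arXiv:1604.05836.

\bibitem{Deg2}
A.~Degtyarev,
\emph{Tritangents to smooth sextic curves},
arXiv:1909.05657.

\bibitem{DIS}
A.~Degtyarev, I.~Itenberg, A.~S.~Sert\"oz,
\emph{Lines on quartic surfaces},
Math. Ann. {\bf 368} (2017), 753--809; arXiv:1601.04238.

\bibitem{Fulton}
W.~Fulton,
\emph{Intersection Theory},
2nd ed., Springer, 1998.

\bibitem{GR}
C.~Godsil, G.~Royle,
\emph{Algebraic Graph Theory},
Grad. Texts in Math. {\bf 207}, Springer, 2001.

\bibitem{Igusa}
J.~Igusa,
\emph{Betti and Picard numbers of abstract algebraic surfaces},
Proc. Nat. Acad. Sci. U.S.A. {\bf 46} (1960), 724--726.

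\bibitem{Lang}
S.~Lang,
\emph{Algebraic groups over finite fields},
Amer. J. Math. {\bf 78} (1956), 555--563.

\bibitem{PRS}
J.~Page, T.~Ryan, K.~E.~Smith,
\emph{Smooth surfaces with maximal lines},
arXiv:2406.15868.

\bibitem{RS64}
S.~Rams, M.~Sch\"utt,
\emph{64 lines on smooth quartic surfaces},
Math. Ann. {\bf 362} (2015), 679--698; arXiv:1212.3511.

\bibitem{RS}
S.~Rams, M.~Sch\"utt,
\emph{112 lines on smooth quartic surfaces (characteristic 3)},
Q. J. Math. {\bf 66} (2015), 941--951; arXiv:1409.7485.

\bibitem{Segre}
B.~Segre,
\emph{The maximum number of lines lying on a quartic surface},
Quart. J. Math. Oxford Ser. {\bf 14} (1943), 86--96.

\bibitem{Ven}
D.~C.~Veniani,
\emph{Lines on K3 quartic surfaces in characteristic 3},
Manuscripta Math. {\bf 167} (2022); arXiv:1608.04209.

\end{thebibliography}

\end{document}
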